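\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Div}{\operatorname{div}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title[Penrose-Like Inequalities for Quasi-Local Masses]
{A Short Proof of the Penrose-Like Inequalities for the Liu-Yau and Wang-Yau Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alaee, Khuri, and Yau bounded the Liu-Yau and Wang-Yau masses from below in terms of horizon area, charge, and angular momentum, with two constants $\gamma$ and $\lambda$ that depend on the data. We give a short proof of their inequalities, based on two linear conformal changes of a capped Jang surface. It uses no nonlinear boundary condition for the conformal factor, no inverse mean curvature flow, and no topological censorship. The constant $\gamma$ is the original one, while $\lambda$ may be taken to be $1$.
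\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

The heuristic arguments of Penrose \cite{Penrose} on gravitational collapse suggest that a spacetime containing a black hole of area $A$, charge $Q$, and angular momentum $\JJ$ has mass satisfying
\begin{equation}\label{KN}
m^2\geq\left(\sqrt{\frac{A}{16\pi}}+\sqrt{\frac{\pi}{A}}\,Q^2\right)^2+\frac{4\pi\JJ^2}{A},
\end{equation}
in units with $c=G=1$. Guided by this and by the entropy bounds of Bekenstein \cite{Bekenstein}, Alaee, Khuri, and Yau \cite{AKY} proved inequalities of the same shape in which $m$ is the Liu-Yau or Wang-Yau mass of a surface surrounding the horizon, and the slice need not be maximal. These are Theorems 2.8, 2.10, 2.12, and 2.13 of \cite{AKY}, in the numbering of the arXiv version, and they are the subject of this paper. The Brown-York, higher dimensional, and static reference results of \cite{AKY} will not be discussed.

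The original proof has four stages. A Shi-Tam extension is attached to the Jang surface, and all fields are mollified across the corner. The cylindrical ends are then sorted into two types, and a conformal factor is found with a nonlinear boundary condition, following Herzlich \cite{Herzlich} and Khuri \cite{Khuri}. A two-parameter limit of these factors produces the area term. Finally the charge and angular momentum terms come from a limit of weak inverse mean curvature flows, whose leaves are connected by topological censorship.

We show instead that the result follows by arithmetic from the three estimates
\begin{equation}\label{three}
m\geq\frac32\gamma r,\qquad\qquad m\geq\frac{\sqrt3}{2}P,\qquad\qquad r\geq P.
\end{equation}
Here $r$ is the area radius of the horizon, $\gamma$ is the constant of \cite{AKY}, and $4\pi P$ is the flux of a single divergence free vector field that carries both charge and angular momentum. The first estimate is easy because the horizon area cancels from the product $\gamma r$, leaving a Dirichlet energy. The second comes from a conformal transformation law for the quantity $R-2|X|^2+2\Div X$ in the Schoen-Yau identity. The third is an area-charge inequality. The corner needs no new treatment, since the natural transmission condition for the conformal factor says exactly that the mean curvatures match. The proof of \eqref{three} uses no result of \cite{AKY}. The older results that it does use are listed in Section \ref{sec3}, and \cite{AKY} builds on the same works.

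Several ingredients have precedents. Bounding mass by the energy of a conformal factor, and passing to the limit along a cylindrical end, are ideas of Schoen and Yau \cite{SY}. Conformal lower bounds for the Brown-York mass appear in \cite{MMT}, and conformal reductions of the Liu-Yau and Wang-Yau energies in \cite{LiuYau,MondalYau}. McCormick \cite{McCormick} reduced a positive mass theorem involving a vector field to the usual one by a conformal change, and a transmission problem of a similar kind occurs in \cite[Lemma 7.7]{Caps}. Cylindrical ends of Jang surfaces are truncated or capped in \cite{ADGP,Zhao}, and our caps use the conformal path of Mantoulidis and Schoen \cite{MS}.

Among related inequalities, Alaee, Lesourd, and Yau \cite{ALY} removed $\gamma$ under further hypotheses on the Jang surface. For the ADM mass and the least area enclosing the horizon, universal constants were obtained in \cite{ABKK} and \cite{Ng}, the latter also by way of a mass-charge inequality, and a sharp charged inequality has been announced in \cite{OpenAI}. None of these results is used here.

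\section{Statement of Main Results}\label{sec2}

Let $(\Omega,g,k)$ be a smooth, compact, connected, orientable spacelike hypersurface in a $4$-dimensional spacetime. Its energy and momentum densities are given by
\[
16\pi\mu=R_g+(\operatorname{tr}k)^2-|k|^2,\qquad 8\pi J=\Div(k-(\operatorname{tr}k)g).
\]
A closed surface $S$ has null expansions $\theta_\pm=H\pm\operatorname{tr}_Sk$. It is untrapped if both are positive, and is an apparent horizon if on each component one of them vanishes identically. A horizon component is stable if the linearization of the vanishing expansion has nonnegative principal eigenvalue. The following is assumed throughout.

\begin{itemize}
\item[(H)] The boundary $\partial\Omega$ is the disjoint union of a connected untrapped surface $(\Sigma,\sigma)$ and a nonempty apparent horizon $\Sigma_h=\bigcup_{i=1}^I\Sigma_h^i$, and $\Omega$ contains no other closed apparent horizon. Moreover $\mu\geq|J|$, with strict inequality on $\Sigma_h$.
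\end{itemize}

The letter $m$ will denote either of two quantities. If $\sigma$ has positive Gauss curvature, it may be the Liu-Yau mass
\[
m_{LY}(\Sigma)=\frac1{8\pi}\int_\Sigma\left(H_0-\sqrt{\theta_+\theta_-}\right)dA,
\]
where $H_0$ is the mean curvature of the isometric embedding into $\mathbb R^3$. In this case we set $\tau=0$. It may also be the Wang-Yau energy \cite{WangYau} of an isometric embedding into Minkowski space with admissible time function $\tau$. For the optimal embedding this is the Wang-Yau mass $m_{WY}(\Sigma)$. All that is needed about either quantity is recalled in Section \ref{sec3}. The constant $\gamma>0$ of \cite{AKY}, which is invariant under rescaling, is defined in \eqref{gamma}. Put
\[
r=\sum_{i=1}^I\sqrt{\frac{|\Sigma_h^i|}{4\pi}}\ \geq\ \sqrt{\frac{|\Sigma_h|}{4\pi}}.
\]

Electric and magnetic fields $E$, $B$ are taken to be divergence free. Their fluxes through $\Sigma$ are $4\pi Q_e$ and $4\pi Q_b$, and $Q^2=Q_e^2+Q_b^2$. The data are axisymmetric if they are invariant under a $U(1)$ action on $\Omega$. If $\eta$ is the generator, the angular momentum and the greatest orbit length are
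\[
\JJ=\frac1{8\pi}\int_\Sigma k(\eta,\nu)\,dA,\qquad \CC=2\pi\max_\Omega|\eta|,
\]
where $\nu$ is the outer unit normal. The charge and angular momentum of $\Sigma_h^i$ are written $Q_h^i$ and $\JJ_h^i$.

\begin{theorem}\label{thmA}
Under the hypothesis \textup{(H)},
\begin{equation}\label{A1}
m\geq\frac32\gamma r\geq\frac{\gamma}{1+\gamma}\sqrt{\frac{|\Sigma_h|}{4\pi}}.
\end{equation}
If also the data are axisymmetric, $\Sigma_h$ is stable, and
$\mu-\frac1{8\pi}(|E|^2+|B|^2)\geq|J+\frac1{4\pi}E\times B|$, then
\begin{equation}\label{A2}
m\geq\frac{\gamma}{1+\gamma}\left(\sum_{i=1}^I\sqrt{(Q_h^i)^4+4(\JJ_h^i)^2}\right)^{1/2}.
\end{equation}
\end{theorem}

This contains Theorems 2.8 and 2.12 of \cite{AKY}. The next result, which is the analogue of \eqref{KN}, contains their Theorems 2.10 and 2.13.

\begin{theorem}\label{thmB}
Assume \textup{(H)}, and that $\mu-\frac1{8\pi}(|E|^2+|B|^2)\geq|J|$ with strict inequality on $\Sigma_h$. Let the data be axisymmetric, with $\eta\wedge d\eta=0$ and $J(\eta)=0$, and set $P=\sqrt{Q^2+16\pi^2\JJ^2/\CC^2}$. Then
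\begin{equation}\label{B1}
m\geq\frac{\gamma}{1+\gamma}\,r+\lambda\frac{P^2}{2r}
\end{equation}
holds with $\lambda=1$ if $\tau$ is axisymmetric, and with $\lambda=\gamma$ for every admissible $\tau$. In particular, if $\Sigma_h$ is connected then
\begin{equation}\label{B2}
m^2\geq\left(\frac{\gamma}{1+\gamma}\sqrt{\frac{|\Sigma_h|}{4\pi}}
+\lambda\sqrt{\frac{\pi}{|\Sigma_h|}}\,Q^2\right)^2
+\frac{\lambda\gamma}{1+\gamma}\frac{16\pi^2\JJ^2}{\CC^2}.
\end{equation}
Without any symmetry, both inequalities hold with $\lambda=1$ and with the angular momentum terms deleted.
\end{theorem}

\begin{remark}
The statement in \cite{AKY} is that \eqref{B2}, with $8\pi^2$ in place of $16\pi^2$, holds for some scale invariant $\lambda>0$. The value proposed there is $\sqrt{|S_{t_0}|_{u^4\bar g}|\Sigma_h|}\big/\sup_{t\leq t_0}|S_t|_{\bar g}$, where $u$ and $\bar g$ are as in Section \ref{sec3} and $S_t$ is an inverse mean curvature flow issuing from the cylindrical end. Since the denominator is at least $|\Sigma_h|$, that value is at most $1$ whenever $u\leq1$. We make no comparison in other cases.
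\end{remark}

\section{Review of the Jang Deformation and the Shi-Tam Extension}\label{sec3}

For a Riemannian manifold $(N,g)$ with a $1$-form $X$, define in the interior and on the boundary
\[
\rho(g,X)=R_g-2|X|^2+2\Div X,\qquad\qquad \hh(g,X)=H-X(\nu).
\]
We call $(N,g,X)$ a \emph{fill-in} if $N$ is a connected orientable $3$-manifold, $\partial N=\Sigma$ is a sphere of positive Gauss curvature, $\rho\geq0$, and $\hh>0$. With $H_0$ the mean curvature of the isometric embedding of $\partial N$ into $\mathbb R^3$, set
\[
\mm(g,X)=\frac1{8\pi}\int_\Sigma(H_0-\hh)\,dA.
\]
Four known results will be used.

\medskip\noindent\textbf{The Jang Deformation \cite{SY,AM,Metzger,EM,WangYau}.}
Under (H), Jang's equation has a smooth solution $f$ on $\bar\Omega=\Omega\setminus\Sigma_h$ which equals $\tau$ on $\Sigma$ and blows up at $\Sigma_h$. Let
\[
\bar g=g+df^2,\qquad W=\sqrt{1+|\nabla f|_g^2},\qquad \bar k=\frac{\nabla^2f}{W}-k,\qquad \bar X=\frac{\bar k(\nabla f,\cdot)}{W},
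\]
where $\nabla$ refers to $g$. The ends of $\bar\Omega$ may be identified with $[0,\infty)\times\Sigma_h$ so that $\bar g-(dt^2+g|_{\Sigma_h})\to0$ in $C^2$ as $t\to\infty$. The Schoen-Yau identity gives
\begin{equation}\label{SYid}
\bar\rho:=\rho(\bar g,\bar X)\geq16\pi(\mu-|J|_g)+|\bar k|^2_{\bar g}.
\end{equation}
The function $f$ is a limit of solutions to uniquely solvable regularized problems. If the data and $\tau$ are axisymmetric we may therefore take $f$ to be axisymmetric, and we always do so.

\medskip\noindent\textbf{The Boundary Inequality \cite{LiuYau,WangYau}.}
Admissibility of $\tau$ means that $\bar g|_\Sigma=\sigma+d\tau^2$ has positive Gauss curvature and that $\hh(\bar g,\bar X)>0$. For $\tau=0$ the latter is automatic, since $\hh\geq\sqrt{\theta_+\theta_-}$. Thus $(\bar\Omega,\bar g,\bar X)$ is a fill-in. For both choices of $m$,
\begin{equation}\label{bdy}
m\geq\mm(\bar g,\bar X).
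\end{equation}

\medskip\noindent\textbf{The Shi-Tam Extension \cite{ShiTam}.}
The boundary metric of a fill-in and the function $\hh$ determine a scalar flat metric on $M_+=[0,\infty)\times\Sigma$, asymptotically flat of order one. Its boundary has the given metric and has mean curvature $\hh$, and its ADM mass satisfies $m_+\leq\mm(g,X)$.

\medskip\noindent\textbf{The Positive Mass Theorem With Corners \cite{Miao,ShiTam}.}
Suppose that a compact orientable $3$-manifold and an asymptotically flat exterior, both of nonnegative scalar curvature, are glued along their boundaries. If the induced metrics and the mean curvatures agree there, then the ADM mass is nonnegative.

\medskip
It remains to define $\gamma$. Given a fill-in and a smooth function $V\geq0$ on $N$, extend $X$ and $V$ by zero to $M_+$ and put
\[
\EE_V(w)=\int_{N\cup M_+}\left(6|dw|^2+2|dw+wX|^2+Vw^2\right).
\]

\begin{lemma}\label{min}
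Among functions $w\in W^{1,2}_{loc}(N\cup M_+)$ with $w-1\in L^6(M_+)$, the energy $\EE_V$ has a unique minimizer $u$. It is positive and continuous, its restrictions $u_-$ to $N$ and $u_+$ to $M_+$ are smooth up to $\Sigma$, and
\begin{equation}\label{EL}
8\Delta u_-=(R_g-\rho+V)u_-,\qquad \Delta u_+=0,\qquad
4\partial_\nu u_-+X(\nu)u=4\partial_\nu u_+\ \text{ on }\Sigma.
\end{equation}
\end{lemma}

\begin{proof}
There are competitors of finite energy supported in $M_+$. By the Sobolev inequality on $M_+$ and the Poincar\'e inequality on compact sets, the energy controls $w-1$ in $L^6(M_+)$ and in $W^{1,2}_{loc}$. It is strictly convex on the class of competitors, so a unique minimizer exists. Since $\EE_V(|u|)=\EE_V(u)$ we have $u\geq0$. The Euler-Lagrange equation is in divergence form with locally bounded coefficients, so $u$ is continuous, and is positive by the Harnack inequality. The coefficients are smooth up to $\Sigma$ from each side, and hence so is $u$, by the regularity theory for transmission problems \cite[Chapter 4]{McLean}. Lastly, on $N$ the integrand equals
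\begin{equation}\label{integrand}
8|dw|^2+(R_g-\rho+V)w^2+2\Div(w^2X),
\end{equation}
which gives \eqref{EL}.
\end{proof}

Let $q$ be a smooth function on $\bar\Omega$ with $0\leq q\leq\bar\rho$, such that $\bar\rho-q$ has a positive lower bound far out on the ends. The choice made in \cite{AKY} is $q=|\bar k|^2_{\bar g}$, to which $2|W^{-1}E|^2_{\bar g}$ is added in the setting of Theorem \ref{thmB}. Both are allowed, by \eqref{SYid} and $\bar g\leq W^2g$, and our results hold for every such $q$. Let $u$ be the minimizer for $(\bar\Omega,\bar g,\bar X)$ with $V=\bar\rho-q$. This is the finite energy weak solution of $8\Delta u=(R_{\bar g}-q)u$ on the glued manifold that is constructed in \cite[Section 6]{AKY}. As there, define
\begin{equation}\label{gamma}
\gamma=\left(\sum_{i=1}^I\sqrt{4\pi|\Sigma_h^i|}\right)^{-1}\int_{\bar\Omega}|du|^2
=\frac1{4\pi r}\int_{\bar\Omega}|du|^2.
\end{equation}
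Since $u$ is positive and is square integrable on the cylindrical ends, it is not constant on $\bar\Omega$. Hence $\gamma>0$.

\section{Mass Lower Bounds for Compact Fill-Ins}\label{sec4}

Each of the first two estimates in \eqref{three} comes from one conformal change. The first of these also gives a proof without spinors of the inequality $\mm\geq0$ in \cite[Theorem 5.1]{WangYau}.

\begin{proposition}\label{prop1}
Let $(N,g,X)$ be a compact fill-in, and let $w$ be the minimizer of $\EE_\rho$. Then $\EE_\rho(w)\leq16\pi\,\mm(g,X)$. In particular $\mm(g,X)\geq0$.
\end{proposition}

\begin{proof}
Multiply the metric of $N\cup M_+$ by $w^4$. By \eqref{EL} with $V=\rho$, the result is scalar flat on both sides of $\Sigma$, and the two mean curvatures
\[
w^{-3}(Hw+4\partial_\nu w_-),\qquad\qquad w^{-3}\big((H-X(\nu))w+4\partial_\nu w_+\big)
\]
are equal. Its mass is therefore nonnegative. As $w$ is harmonic on $M_+$, it has an expansion $w=1+a|x|^{-1}+O_2(|x|^{-3/2})$, and this mass is $m_++2a$. Integrating \eqref{integrand} and $8|dw_+|^2$ by parts, the terms on $\Sigma$ cancel by \eqref{EL}, and we obtain
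\[
\EE_\rho(w)=-32\pi a\leq16\pi m_+\leq16\pi\,\mm(g,X).\qedhere
\]
\end{proof}

To detect a flux through $\Sigma$, a conformal factor equal to $1$ on $\Sigma$ is needed. Solving the zero scalar curvature equation with this boundary value need not leave the boundary mean convex. The remedy is to transform $X$ together with $g$.

\begin{proposition}\label{prop2}
On a compact fill-in $(N,g,X)$ there is a smooth function $v$, equal to $1$ on $\Sigma$, such that
\[
\int_N\left(6|dv|^2+\rho v^2\right)\leq16\pi\,\mm(g,X).
\]
\end{proposition}

\begin{proof}
For a positive function $v=e^\phi$, let $g'=v^4g$ and $X'=X+d\phi$. Then
\begin{align*}
v^4R_{g'}&=R_g-8\Delta\phi-8|d\phi|^2,\\
v^4|X'|^2_{g'}&=|X|^2+2\langle X,d\phi\rangle+|d\phi|^2,\\
v^4\Div_{g'}X'&=\Div X+\Delta\phi+2\langle X,d\phi\rangle+2|d\phi|^2.
\end{align*}
The mixed terms cancel in $\rho(g',X')$. Since also $v^2H_{g'}=H+4\partial_\nu\phi$, we find
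\begin{equation}\label{law}
\rho(g',X')=v^{-5}(-6\Delta v+\rho v),\qquad\qquad \hh(g',X')=v^{-3}(3\partial_\nu v+\hh v).
\end{equation}
Now solve $6\Delta v=\rho v$ with $v=1$ on $\Sigma$. As $\rho\geq0$, the maximum principle gives $0<v\leq1$, so that $\partial_\nu v\geq0$. By \eqref{law}, $(N,g',X')$ is a fill-in with the same boundary metric. Proposition \ref{prop1} then yields
\[
0\leq16\pi\,\mm(g',X')=16\pi\,\mm(g,X)-6\int_\Sigma\partial_\nu v
=16\pi\,\mm(g,X)-\int_N\left(6|dv|^2+\rho v^2\right).\qedhere
\]
\end{proof}

\section{The Cylindrical Ends of the Jang Surface}\label{sec5}

In this section $X$ is any smooth $1$-form on $\bar\Omega$ with $\rho:=\rho(\bar g,X)\geq\bar\rho$, and norms and integrals on $\bar\Omega$ refer to $\bar g$. By (H) and \eqref{SYid}, after translating $t$ there is a constant $c>0$ with $\rho\geq c$ on $\{t\geq0\}$. Write $\bar\Omega_T=\bar\Omega\setminus\{t>T\}$. Part (1) of the next lemma is due to Schoen and Yau \cite{SY}, and part (2) adapts the area-charge argument of Gibbons \cite{Gibbons}.

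\begin{lemma}\label{horizon}
\textup{(1)} Each component $S$ of $\Sigma_h$ is a sphere. If $K$ is its Gauss curvature, the first eigenvalue of $-\Delta_S+K$ is at least $c/2$.

\textup{(2)} Let $F$ be a divergence free vector field on $(\bar\Omega,\bar g)$ with $2|F|^2\leq\rho$, and with flux $4\pi P$ through $\Sigma$. Then $P\leq r$.
\end{lemma}

\begin{proof}
For $\phi$ compactly supported in the interior of $\bar\Omega$, integration by parts gives
\[
\int\rho\phi^2\leq\int\left(\rho\phi^2+2|d\phi+\phi X|^2\right)=\int\left(2|d\phi|^2+R_{\bar g}\phi^2\right).
\]
Fix $\zeta\in C_c^\infty((1,2))$ with $\int\zeta^2=1$. Given $\psi\in C^\infty(S)$, insert the function $\phi_L=L^{-1/2}\zeta(t/L)\psi$ on the end over $S$ to obtain
\begin{equation}\label{limit}
\limsup_{L\to\infty}\int\rho\phi_L^2\leq2\int_S\left(|d\psi|^2+K\psi^2\right).
\end{equation}
The left side is at least $c\int_S\psi^2$. This is the eigenvalue bound, and the choice $\psi=1$ shows that the orientable surface $S$ is a sphere.

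The flux $4\pi P_S$ of $F$ through $\{t\}\times S$ does not depend on $t$. When $\psi=1$, the Cauchy-Schwarz inequality on each cross-section shows that the left side of \eqref{limit} is at least $2(4\pi P_S)^2/|S|$, while the right side is $8\pi$. Thus $|P_S|\leq\sqrt{|S|/4\pi}$, and summing over the components proves (2).
\end{proof}

\begin{lemma}\label{cap}
For all large $T$, the data $(\bar\Omega_T,\bar g,X)$ extend smoothly, with $\rho\geq0$, to a compact manifold $N_T$ obtained by attaching a ball to each component of $\{t=T\}$.
\end{lemma}

\begin{proof}
Consider the end over a component $(S,\sigma_1)$ of $\Sigma_h$. Let $\psi>0$ be a first eigenfunction of $-\Delta_S+K$, and let $Z=-d\log\psi$. Then $\rho(\sigma_1,Z)=2K-2\psi^{-1}\Delta_S\psi\geq c$. Hence $\rho(\cdot,Z)\geq c/2$ for every metric sufficiently $C^2$-close to $dt^2+\sigma_1$, and in particular for $\bar g$ on $\{t\geq T\}$. We alter the data on three successive intervals beyond $t=T$.

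On the first, replace $X$ by $X_\theta=\cos^2\theta\,X+\sin^2\theta\,Z$, where $\theta(t)$ increases from $0$ to $\pi/2$. Expanding,
\begin{align*}
\rho(\bar g,X_\theta)&=\cos^2\theta\,\rho(\bar g,X)+\sin^2\theta\,\rho(\bar g,Z)
+2\big|\sin\theta\cos\theta\,(X-Z)-d\theta\big|^2-2|d\theta|^2\\
&\geq c/2-2|d\theta|^2,
\end{align*}
which is positive if $\theta$ varies slowly. On the second interval, of unit length, keep $Z$ and pass from $\bar g$ to $dt^2+\sigma_1$ with a fixed cut-off function. Here $\rho\geq c/2$ when $T$ is large.

For the third, write $\sigma_1=e^{2\omega}\sigma_0$ with $\sigma_0$ of curvature $1$, and let $\sigma_s=e^{2s\omega}\sigma_0$ as in \cite{MS}. The expression
\[
e^{2s\omega}\rho(\sigma_s,sZ)=2-2s\Delta_{\sigma_0}\omega+2s\Div_{\sigma_0}Z-2s^2|Z|^2_{\sigma_0}
\]
is concave in $s$ and positive at $s=0$ and $s=1$, so it is positive on $[0,1]$. Let $s(t)$ decrease from $1$ to $0$. Then
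\[
\rho\big(dt^2+\sigma_{s(t)},s(t)Z\big)=\rho(\sigma_s,sZ)+O(|s''|+|s'|^2),
\]
and this is positive if $s$ varies slowly. We have reached a round cylinder with vanishing $1$-form, which is closed off by a smooth convex cap in $\mathbb R^4$.
\end{proof}

The estimates of Section \ref{sec4} can now be transferred to the Jang surface. Only the energy bounds are used, so the conformal factors need not converge as $T\to\infty$.

\begin{proposition}\label{prop3}
\textup{(1)} We have $m\geq\frac32\gamma r$.

\textup{(2)} If $\hh(\bar g,X)=\hh(\bar g,\bar X)$ and $F$ is as in Lemma \ref{horizon}, then $m\geq\frac{\sqrt3}{2}P$.
\end{proposition}

\begin{proof}
For (1) take $X=\bar X$. In both parts $N_T$ is then a compact fill-in with the same boundary data as $(\bar\Omega,\bar g,\bar X)$. It thus has the same extension $M_+$, and $\mm\leq m$ by \eqref{bdy}. Let $\chi=\max\{1-t/T,0\}$ on the cylindrical ends, and $\chi=1$ elsewhere. Since $\rho\geq c$ on the ends,
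\begin{equation}\label{cutoff}
\int_{\bar\Omega_T}\rho w^2\leq16\pi m\qquad\text{implies}\qquad\|w\,d\chi\|_{L^2}\leq C/T,
\end{equation}
with $C$ independent of $T$ and $w$.

(1) Let $w$ be given by Proposition \ref{prop1} for $N_T$. Then $\chi w$ is a competitor in the problem defining $u$. By $q\geq0$, the triangle inequality, and \eqref{cutoff},
\[
\EE_{\bar\rho-q}(u)^{1/2}\leq\EE_{\bar\rho}(\chi w)^{1/2}\leq(16\pi m)^{1/2}+\sqrt8\,C/T.
\]
Letting $T\to\infty$ gives $24\pi\gamma r=6\int_{\bar\Omega}|du|^2\leq\EE_{\bar\rho-q}(u)\leq16\pi m$.

(2) Let $v$ be given by Proposition \ref{prop2} for $N_T$. With $L^2$ norms taken over $\bar\Omega_T$,
\[
4\sqrt3\,\|dv\|\,\|vF\|\leq6\|dv\|^2+2\|vF\|^2\leq16\pi m.
\]
Since $\chi v^2=1$ on $\Sigma$, the divergence theorem and \eqref{cutoff} give
\[
4\pi P=\int_{\bar\Omega_T}d(\chi v^2)(F)\leq2\|dv\|\,\|vF\|+\|v\,d\chi\|\,\|vF\|
\leq\frac{8\pi m}{\sqrt3}+\frac{C\sqrt{8\pi m}}{T}.
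\]
Now let $T\to\infty$.
\end{proof}

\section{Proof of the Penrose-Like Inequalities}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thmA}]
Inequality \eqref{A1} is Proposition \ref{prop3}(1). As in \cite{AKY}, inequality \eqref{A2} is then a consequence of known area bounds for horizons. Under the stated energy conditions a stable apparent horizon satisfies $|\Sigma_h^i|\geq4\pi(Q_h^i)^2$ by \cite{DJR}, and in axisymmetry it satisfies $|\Sigma_h^i|\geq8\pi|\JJ_h^i|$ by \cite{JRD}. The sum in \eqref{A2} is therefore at most $\sqrt2\,|\Sigma_h|/4\pi\leq\sqrt2\,r^2$. Since $2^{1/4}<3/2$, the result follows from $m\geq\frac32\gamma r$.
\end{proof}

For Theorem \ref{thmB} we must construct $F$. The lift of a divergence free field to the Jang surface is that of \cite{DK}, and the use of $\eta\wedge d\eta=0$ to remove the Hessian of $f$ comes from \cite{JK}. The linear combination below extends the usual duality rotation; compare \cite{Oronzio}.

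\begin{lemma}\label{field}
In the setting of Theorem \ref{thmB}, suppose that $f$ is axisymmetric. Then there are a $1$-form $X$ and a divergence free vector field $F$ on $(\bar\Omega,\bar g)$ such that $F$ has flux $4\pi P$ through $\Sigma$ and
\[
\hh(\bar g,X)=\hh(\bar g,\bar X),\qquad\qquad \rho(\bar g,X)\geq\max\{\bar\rho,\,2|F|^2_{\bar g}\}.
\]
Without symmetry the same is true with $P=|Q|$.
\end{lemma}

\begin{proof}
As $\eta(f)=0$, the field $\eta$ is Killing for both $g$ and $\bar g$, and has the same dual $1$-form in both. Its multiples by invariant functions are divergence free in both metrics. Using $g$ to identify vectors and $1$-forms, define
\[
X=\bar X-\frac{\bar X(\eta)}{|\eta|^2}\,\eta,\qquad\qquad Y=k(\eta,\cdot)-\frac{k(\eta,\eta)}{|\eta|^2}\,\eta.
\]
These are smooth, because a smooth invariant function that vanishes on the axis is a smooth multiple of $|\eta|^2$. Since $\eta$ is tangent to $\Sigma$, the function $\hh$ is unchanged, and $Y$ has flux $8\pi\JJ$ with respect to $g$. Furthermore
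\[
\Div_gY=8\pi J(\eta)+\eta(\operatorname{tr}k)=0,\qquad\qquad
\rho(\bar g,X)=\bar\rho+2\,\frac{\bar X(\eta)^2}{|\eta|^2}.
\]

At a point off the axis, choose a $g$-orthonormal basis with $e_3=\eta/|\eta|$ and $\nabla f=|\nabla f|e_1$. Then $W^{-1}e_1,e_2,e_3$ is $\bar g$-orthonormal. The condition $\eta\wedge d\eta=0$ says that the skew form $\nabla\eta$ vanishes on $\eta^\perp$. Hence $\nabla^2f(e_a,\eta)=-g(\nabla_{e_a}\eta,\nabla f)=0$ for $a=1,2$, that is, $\bar k_{a3}=-k_{a3}$. It follows that
\begin{equation}\label{am}
|\bar k|^2_{\bar g}+2\bar X(e_3)^2\geq2\left(W^{-2}k_{13}^2+k_{23}^2\right)+2\left(1-W^{-2}\right)k_{13}^2
=\frac{2|Y|_g^2}{|\eta|^2}.
\end{equation}
Let $Y'=2\pi Y/\CC$. By \eqref{SYid}, \eqref{am}, the energy condition, and continuity at the axis,
\[
\rho(\bar g,X)\geq2\left(|E|_g^2+|B|_g^2+|Y'|_g^2\right).
\]
If $P=0$ take $F=0$. Otherwise put
\[
F_0=\frac1P\left(Q_eE+Q_bB+\frac{4\pi\JJ}{\CC}\,Y'\right),\qquad\qquad F=\frac{F_0}{W}.
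\]
With respect to $g$, the field $F_0$ is divergence free and has flux $4\pi P$, and $2|F_0|_g^2\leq\rho(\bar g,X)$ by Cauchy-Schwarz. Since $dV_{\bar g}=W\,dV_g$, contracting $dV_{\bar g}$ with $F$ gives the same $2$-form as contracting $dV_g$ with $F_0$. Thus $F$ is divergence free for $\bar g$ and has the same flux. Lastly $|F|_{\bar g}\leq|F_0|_g$, because $\bar g\leq W^2g$.

In the absence of symmetry, take $X=\bar X$ and omit $Y'$.
\end{proof}

\begin{remark}
The component $k_{13}$ enters $|\bar k|^2_{\bar g}$ with the weight $W^{-2}$, which tends to zero at the horizon. This is why the term $\bar X(e_3)^2$ is kept in \eqref{am}. In \cite[Section 7]{AKY} angular momentum is estimated by $|\bar k|^2_{\bar g}$ alone, a step that we have not been able to confirm.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose first that $\tau$ is axisymmetric, or that no symmetry is assumed and $P=|Q|$. Lemma \ref{field}, Proposition \ref{prop3}, and Lemma \ref{horizon} give the three estimates \eqref{three}. In particular $m>0$, and we set $x=r/m$. The first estimate reads $\gamma\leq2/(3x)$, and the other two read $P^2\leq\min\{r^2,4m^2/3\}$. Therefore
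\[
\frac{\gamma}{1+\gamma}\,\frac rm\leq\frac{2x}{2+3x},\qquad\qquad
\frac{P^2}{2rm}\leq\min\left\{\frac x2,\frac2{3x}\right\}\leq\frac{x+2}{2+3x},
\]
where the last step holds because the mediant of two fractions lies between them. The two right-hand sides add up to $1$. This is \eqref{B1} with $\lambda=1$.

Now let the data be axisymmetric and $\tau$ be any admissible function. The inequality $P\leq r$ does not involve $\tau$, and Lemmas \ref{horizon} and \ref{field} do not use admissibility. It therefore follows by applying them to the axisymmetric Jang solution with zero boundary values. Proposition \ref{prop3}(1), for the given $\tau$, then yields
\[
m\geq\gamma r+\frac{\gamma r}{2}\geq\frac{\gamma}{1+\gamma}\,r+\gamma\,\frac{P^2}{2r}.
\]

Finally, if $\Sigma_h$ is connected then $1/(2r)=\sqrt{\pi/|\Sigma_h|}$. Write \eqref{B1} as $m\geq a_1+a_2+a_3$, with
\[
a_1=\frac{\gamma r}{1+\gamma},\qquad a_2=\frac{\lambda Q^2}{2r},\qquad a_3=\frac{8\pi^2\lambda\JJ^2}{r\,\CC^2}.
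\]
Then $m^2\geq(a_1+a_2)^2+2a_1a_3$, which is \eqref{B2}.
\end{proof}

\end{document}
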